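# A short proof of the structure theorem for toroidal graphs without $K_5^-$ and 6-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that a toroidal graph without $K_5^-$ and 6-cycles has a vertex of degree at most 3 or contains one of three induced configurations. They deduced that such a graph is weakly 3-degenerate and has Alon–Tarsi number at most 4. We give a short, self-contained proof, based on choosing an embedding with as many triangular faces as possible. The proof also shows that one of the three configurations suffices, and that the results hold on the projective plane and the Klein bottle.

## 1. Introduction

Graphs are finite and simple. We write $K_5^-$ for $K_5$ minus an edge, and "without $H$" means that no subgraph is isomorphic to $H$. A *kite* is $K_4$ minus an edge. A *light kite* in $G$ is an induced kite whose four vertices have degree 4 in $G$.

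### Previous results

Planar graphs without 6-cycles are 3-degenerate, by a theorem of Fijavž, Juvan, Mohar and Škrekovski [5]. Cai, Wang and Zhu [2] proved that toroidal graphs without 6-cycles are 5-choosable, and conjectured that they are 4-choosable unless they contain $K_5$. Choi [4] disproved this conjecture, and proved that toroidal graphs without $K_5^-$ and 6-cycles are 4-choosable. Zhu, Chen, Chen and Wang [8] showed that these graphs have list vertex arboricity at most 2. The strongest result we know for this class is the following.

**Theorem A (Chen and Wang [3]).** *Let $G$ be a connected toroidal graph without $K_5^-$ and 6-cycles. Then $G$ has a vertex of degree at most 3, or a set of vertices of degree 4 that induces a kite, a 5-cycle with one chord, or $K_5$ minus two adjacent edges. Consequently, $G$ is weakly 3-degenerate and has Alon–Tarsi number at most 4.*

To our knowledge, the proof in [3] is the only one. It rests on a lemma with nineteen parts, eleven of which are quoted from [4] without proof. It then uses seven discharging rules, with small auxiliary parameters, and a nested case analysis of the faces around vertices of degrees 4 and 5.

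### What is new

We give a much shorter proof of a stronger statement.

**Theorem 1.** *Let $G$ be a nonempty graph without $K_5^-$ and 6-cycles that embeds in a closed surface of nonnegative Euler characteristic. Then $G$ has a vertex of degree at most 3 or a light kite.*

**Corollary 2.** *Every such graph is weakly 3-degenerate and has Alon–Tarsi number at most 4.*

These two statements contain Theorem A. The proof of Theorem 1 consists of four short lemmas and a count with four rules. It uses only Euler's formula and basic facts about embeddings, for which see [7]. No result of [3] or [4] is assumed.

There are two sources of simplification.

1. Much of the work in [3, 4] concerns adjacent short faces that share an extra vertex. Such an overlap gives a chord of a face, and the chord can be redrawn inside that face. An embedding with the maximum number of triangular faces therefore has very few kinds of overlap.
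2. We balance the charge on clusters of triangular faces, rather than on vertices. There are only four kinds of cluster.

Extremal choices of a drawing are a familiar device, and so are clusters of triangles (see, for example, the triangular blocks of [6]). Several elementary observations below, such as the shape of a 6-face, also occur in [3, 4].

## 2. Choosing the embedding

Suppose that Theorem 1 fails for $G$. Passing to a component, we may assume that $G$ is connected. It has minimum degree at least 4 and no light kite. Call a vertex *big* if its degree is at least 5.

Any embedding of a connected graph can be made cellular: replace each face that is not a disc by discs, one for each of its boundary walks. This keeps the other faces and does not decrease the Euler characteristic. A *$k$-face* has a boundary walk of length $k$, and a *$k^+$-face* has one of length at least $k$. Faces are *adjacent* if they lie on the two sides of an edge.

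**Among all cellular embeddings of $G$ in closed surfaces of nonnegative Euler characteristic, fix one with the maximum number of 3-faces.**

Since the minimum degree is at least 4,

$$\text{any four consecutive neighbours around a vertex are distinct.}\tag{$*$}$$

In particular, no two corners at a vertex are formed by the same pair of edges. Also, a boundary walk never immediately retraces an edge, so every face of length at most 5 is bounded by a cycle.

To *redraw* an edge inside a face is to draw a new copy there and erase the old one. This destroys only those 3-faces that lie on the old copy, and the result can be made cellular as above. Hence, if redrawing some edges creates $t$ new 3-faces, then at least $t$ of the original 3-faces contain one of these edges.

**Lemma 3 (chords).**

(a) *Let $u,v,w$ be consecutive vertices of a $4^+$-face $f$, with $uw\in E(G)$. Then $uw$ lies on a 3-face. If $f$ is a 4-face, then $uw$ lies on two 3-faces.*

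(b) *If a 3-face $abc$ shares the edge $ab$ with a 5-face $f$, then $c$ lies on $f$, and each of $ca$ and $cb$ lies on two 3-faces.*

*Proof.* (a) Redrawing $uw$ inside $f$ creates the 3-face $uvw$. If $f$ is a 4-face, it creates two 3-faces.

(b) Write $f=abpqr$. By $(*)$, $c\ne p,r$. Since $acbpqr$ is not a 6-cycle, $c=q$. Redrawing $ca$ and $cb$ inside $f$ creates three 3-faces. So each of these two edges lies on a 3-face besides $abc$. ∎

## 3. Short faces

**Lemma 4 (4-faces).**

(a) *No two 4-faces are adjacent.*

(b) *A 4-face shares at most two of its edges with 3-faces. If it shares two, then its other two edges lie on $6^+$-faces.*

(c) *A vertex of degree 4 that lies on two consecutive 3-faces lies on no 4-face.*

*Proof.* (a) Suppose that $abcd$ and $abc'd'$ are faces on the two sides of $ab$. By $(*)$, $c\ne c'$ and $d\ne d'$. Since $bcdad'c'$ is not a 6-cycle, we may assume by symmetry that $c'=d$. Then $bd$ is a chord of the first 4-face and lies on the second, contrary to Lemma 3(a).

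(b) Let the 4-face be $abcd$. Suppose that $ab$ lies on a 3-face $abx$, and that a second edge lies on a 3-face with third vertex $y$. By $(*)$, $x,y\notin\{a,b,c,d\}$.

If the second edge is $bc$, then $x,a,c,y$ are consecutive around $b$, so $x\neq y$ and $axbycd$ is a 6-cycle. The case of $da$ is symmetric. So the second edge is $cd$. Moreover $x=y$, since otherwise $axbcyd$ is a 6-cycle.

By (a) and symmetry, it remains to exclude a 5-face $bcpqr$ across $bc$. By $(*)$ at $c$ and at $b$, we have $p\ne d,x$ and $r\ne x$. Since $bxcpqr$ is not a 6-cycle, $q=x$. If $p=a$, then $\{a,b,c,d,x\}$ spans a $K_5^-$. Otherwise $bcpxda$ is a 6-cycle.

(c) Suppose that $v$ has neighbours $v_1,v_2,v_3,v_4$ in cyclic order and lies on the faces $vv_1v_2$, $vv_2v_3$ and $vv_3xv_4$. By $(*)$, $x\ne v_2$. Since $vv_1v_2v_3xv_4$ is not a 6-cycle, $x=v_1$. By Lemma 3(a), $vv_1$ lies on two 3-faces, so $vv_4v_1$ is a face. This face and the 4-face have corners at $v_4$ formed by the same two edges, contrary to $(*)$. ∎

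A *cluster* is a maximal set of 3-faces that is connected under adjacency. Its vertices and edges are those of its faces, so distinct clusters share no edge. An edge of a cluster is *outer* if it lies on a $4^+$-face. A *hinge* of a cluster is a vertex that lies on at least two of its faces.

**Lemma 5 (clusters).**

(a) *Every cluster has one of the following forms, with all named vertices distinct. In a fan or a wheel we call $v$ the hub. The hub of a wheel has degree 4.*

| Type | Faces | Outer edges | Hinges |
|---|---|---|---|
| triangle | $vv_1v_2$ | 3 | none |
| pair | $vv_1v_2,\ vv_2v_3$ | 4 | $v,v_2$ |
| fan | $vv_1v_2,\ vv_2v_3,\ vv_3v_4$ | 5 | $v,v_2,v_3$ |
| wheel | $vv_1v_2,\ vv_2v_3,\ vv_3v_4,\ vv_4v_1$ | 4 | $v,v_1,v_2,v_3,v_4$ |

(b) *A fan has a big vertex. A wheel is an induced subgraph and has at least two big vertices.*

(c) *If an outer edge of a cluster lies on a 5-face, then the cluster is a fan with a big hub, and the edge is $v_2v_3$.*

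*Proof.* (a) For clusters with at most two faces this follows from $(*)$. In a larger cluster, some face is adjacent to two others. This gives three consecutive faces $vv_1v_2$, $vv_2v_3$, $vv_3v_4$ around a vertex $v$, and the $v_i$ are distinct by $(*)$.

Let $T$ be a further 3-face adjacent to one of these three. It contains an edge of the 5-cycle $vv_1v_2v_3v_4$. Its third vertex also lies on this cycle, as there is no 6-cycle. Now:

- $T$ contains neither $vv_2$ nor $vv_3$, since these edges already lie on two faces.
- $T$ is not $v_1v_2v_3$ or $v_2v_3v_4$, since $v_2$ or $v_3$ would have degree 3.
- $T$ is not $v_1v_2v_4$ or $v_1v_3v_4$, since either would give a $K_5^-$.

Thus $T=vv_4v_1$, and $v$ has degree 4. The same argument, applied to any three of these four faces, shows that the cluster has no fifth face.

(b) In a fan, $v_1v_3$ and $v_2v_4$ are not both edges of $G$, as there is no $K_5^-$. So the fan contains an induced kite, which must have a big vertex.

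A wheel has eight edges on five vertices, so it is induced. Deleting any $v_i$ from it leaves an induced kite. Hence at least two of the $v_i$ are big.

(c) Let $f$ be the 5-face. By Lemma 3(b), every edge that $f$ shares with the cluster belongs to a 3-face whose other two edges are not outer. So it is the edge $v_2v_3$ of a fan, or an outer edge of a wheel. Lemma 3(b) also shows that the hub lies on $f$, which is impossible for a wheel. If the hub of the fan had degree 4, then $f$ would contain $vv_1$, which we have just excluded. ∎

**Lemma 6 (6-faces).** *Every 6-face has the form $xabxcd$ with $x,a,b,c,d$ distinct, and each of $xa,xb,xc,xd$ lies on a 3-face. The vertex $x$, called the centre of the face, has degree at least 6. If it has degree 6, then it lies in no wheel.*

*Proof.* The boundary of a 6-face $f$ is not a cycle and never immediately retraces an edge. So it has the form $xabxcd$, with $b\ne c$ and $a\ne d$. By Lemma 3(a), each of $xa,xb,xc,xd$ lies on a 3-face. In particular, $f$ traverses none of these edges twice, so $a,b,c,d$ are distinct.

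The face $f$ has the corners $bxc$ and $dxa$. Up to reversal, the cyclic order around $x$ is therefore

$$(a,\dots,b,c,\dots,d)\qquad\text{or}\qquad(a,\dots,c,b,\dots,d).$$

In the second case, which arises only on a nonorientable surface, replace $f$ by two discs bounded by $xab$ and $xcd$. The corners at $x$ still form a single cycle, namely $(a,\dots,c,d,\dots,b)$, and all other corners are unchanged. This gives a cellular embedding with larger Euler characteristic and more 3-faces, a contradiction.

So the first case holds. If $a$ and $b$ were consecutive around $x$, the 3-face on $xa$ would be $xab$. This face and $f$ would then violate $(*)$ at $a$. Likewise $c$ and $d$ are not consecutive. Hence $x$ has degree at least 6.

If the degree is 6, the cyclic order is $(a,y,b,c,z,d)$, and the 3-faces at $x$ are $xay,xyb,xcz,xzd$. Since $ab$ and $cd$ are edges, any two consecutive 3-faces at $x$ span a $K_4$. A wheel is induced and contains no $K_4$, so $x$ lies in no wheel. ∎

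## 4. Proof of Theorem 1

Give charge $7(k-4)$ to every vertex of degree $k$ and to every $k$-face. By Euler's formula, the total charge is

$$28\,(|E|-|V|-|F|)\le 0.$$

The faces of each cluster pool their charge, so a cluster with $t$ faces starts with $-7t$. Move charge by the following rules.

- **R1.** Through each edge of its boundary walk, a 5-face sends 1 and a $6^+$-face sends 3. If the face on the other side has length at most 4, that face receives the charge. Otherwise the charge is split equally between the two ends of the edge.
- **R2.** A 4-face sends 3 across each edge that it shares with a 3-face.
- **R3.** The centre of a 6-face sends 4 to that face.
- **R4.** A hinge of degree 4 gives its cluster all that it received by R1. A big hinge of a cluster gives that cluster 5 if it is a wheel, and 4 otherwise.

A hinge is incident with at least three edges of its cluster. So a vertex of degree $k$ is a hinge of at most $k/3$ clusters. In particular, R4 is well defined.

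We show that every final charge is nonnegative.

**Faces of length $k\ge4$.** For $k\ge7$ we have $7(k-4)\ge3k$. A 6-face has $14+4=18$ and sends 18. A 5-face has 7 and sends 5. By Lemma 4(a) and (b), a 4-face sends 0, 3 or 6. If it sends 3, it receives at least 1 through each of its other three edges. If it sends 6, it receives 3 through each of its other two edges.

**Vertices.** A vertex of degree 4 gives away at most what it receives. Now consider a vertex of degree $k\ge 5$. Each 6-face centred there uses four of its edges, all with a 3-face on the other side. So it is the centre of at most $k/4$ faces. By Lemma 6:

- If $k=5$, it is not a centre, and it sends at most $5<7$.
- If $k=6$, it sends at most $4+4+4$ if it is a centre, and at most $5+5$ otherwise. Both amounts are less than 14.
- If $k\ge7$, it sends at most $5k/3+k<3k\le7(k-4)$.

Thus every big vertex ends with positive charge.

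**Clusters.** Let $u$ be a hinge that lies on exactly two faces of a cluster $C$. If $u$ is big, it gives $C$ at least 4. If $u$ has degree 4, its edge outside $C$ lies between the faces across the two outer edges of $C$ at $u$. Both are $5^+$-faces, by Lemma 4(c). So $u$ gives $C$ the amount $\frac32+\frac32=3$ if neither is a 5-face, and $\frac12+\frac32=2$ if exactly one is.

Suppose that no outer edge of $C$ lies on a 5-face. Then $C$ receives 3 through each outer edge, by R1 or R2. Since a wheel has at least two big hinges, we obtain the following bounds.

| Type | Initial charge | From outer edges | From hinges, at least | Final charge, at least |
|---|---|---|---|---|
| triangle | $-7$ | $9$ | $0$ | $2$ |
| pair | $-14$ | $12$ | $3+3$ | $4$ |
| fan | $-21$ | $15$ | $3+3$ | $0$ |
| wheel | $-28$ | $12$ | $5+5+3+3$ | $0$ |

Otherwise, by Lemma 5(c), $C$ is a fan with a big hub, and $v_2v_3$ is its only outer edge on a 5-face. It receives $4\cdot3+1=13$ through its outer edges, 4 from its hub, and at least 2 from each of $v_2$ and $v_3$. This is at least the 21 it needs.

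**Conclusion.** The final charges are nonnegative and their sum is at most 0, so all of them are 0. Hence there is no big vertex, and no cluster is a triangle or a pair. By Lemma 5(b), there is no fan or wheel either. So there are no 3-faces.

All the initial charges are therefore nonnegative, and so they too are all 0. Thus every face is a 4-face, contrary to Lemma 4(a). ∎

## 5. Proof of Corollary 2

We first recall the definitions. Give every vertex the value 3. A *step* removes a vertex $u$ and lowers the value of each remaining neighbour by 1, except that one neighbour whose value is smaller than that of $u$ may be spared. A graph is *weakly 3-degenerate* [1] if all its vertices can be removed by such steps without any value becoming negative.

For an orientation $D$, call a set of arcs *Eulerian* if it has equal indegree and outdegree at every vertex. Let $\operatorname{diff}(D)$ be the number of Eulerian sets of even size minus the number of odd size. A graph has *Alon–Tarsi number at most 4* if it has an orientation $D$ with all outdegrees at most 3 and $\operatorname{diff}(D)\ne0$.

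The reductions below are known [1, 3], and we include them for completeness. Use induction on the number of vertices, the empty graph being trivial. By Theorem 1, there is a set $X$ that is either a single vertex of degree at most 3, or the vertex set $\{p,q,s,t\}$ of a light kite with $st\notin E(G)$. By induction, $G-X$ has both properties.

*Weak degeneracy.* Perform in $G$ the steps that remove $G-X$. Each vertex of $X$ has at most three neighbours outside $X$, so its value stays nonnegative. If $X$ is a single vertex, remove it. Otherwise $p,q,s,t$ now have values $2,2,1,1$. Remove $p$, sparing $s$, so that $q,s,t$ have values $1,1,0$. Then remove $t$, $q$ and $s$, in this order.

*Alon–Tarsi number.* Take a suitable orientation $D'$ of $G-X$, and direct all edges between $X$ and $G-X$ away from $X$. In the kite case, add the arcs $p\to s\to q\to t\to p$ and $p\to q$. The resulting orientation $D$ has all outdegrees at most 3.

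No arc enters $X$, so no Eulerian set contains an arc leaving $X$. Hence

$$\operatorname{diff}(D)=\operatorname{diff}(D')\cdot\operatorname{diff}(D[X]).$$

The last factor is 1 for a single vertex. It is also 1 for the kite, whose Eulerian sets are the empty set, the 4-cycle $psqt$ and the triangle $pqt$. So $\operatorname{diff}(D)\neq0$. ∎

Bernshteyn and Lee [1] proved that a weakly $d$-degenerate graph has choice number, DP-chromatic number and DP-paint number at most $d+1$. So Corollary 2 also gives Choi's theorem and the DP-colouring bounds of [3].

**Remark.** The kite cannot be omitted from Theorem 1. In the toroidal grid $C_4\,\square\,C_4$, replace each vertex by a wheel with four spokes, and attach the four grid edges to the four rim vertices in cyclic order. The result is toroidal and 4-regular. A cycle not contained in one wheel uses at least four grid edges. These edges form a matching, so the cycle has length at least 8. Hence the graph contains neither a 6-cycle nor $K_5^-$.
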